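\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{exa}[theorem]{Example}

\newenvironment{proof}{\noindent {\sl Proof.}}{$\Box$ \bigskip}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Fr\'{e}chet-Urysohn groups whose squares have uncountable tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct in ZFC a Fr\'{e}chet-Urysohn topological group whose square is not Fr\'{e}chet-Urysohn. More precisely, for every $n\geq 1$ there is a precompact Abelian group $G$ such that $G^n$ is Fr\'{e}chet-Urysohn, while $G^{n+1}$ has uncountable tightness and is not a $k$-space. If precompactness is not required, such a topology exists on every uncountable Abelian group, and there are locally convex examples. In these examples $G^{n+1}$ has a closed subgroup which is not an $s$-group. More generally, one can prescribe which finite products of a sequence of Fr\'{e}chet-Urysohn groups are Fr\'{e}chet-Urysohn, subject only to the condition that the property passes to subproducts.
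\end{abstract}


\section{Introduction}

{\bf I. Notation and earlier results.} All topological groups are assumed to be Hausdorff. We write $\omega=\{0,1,2,\dots\}$, $\N=\omega\setminus\{0\}$ and $\T=\R/\Z$. An ordinal is identified with the set of its predecessors, and a {\it club} is a closed unbounded subset of $\omega_1$. By a {\it countable model} we mean a countable elementary submodel $M$ of $H(\chi)$, where $\chi$ is a sufficiently large regular cardinal. We use two standard facts: a countable set which belongs to $M$ is a subset of $M$, and the ordinal $M\cap\omega_1$ lies in every club which belongs to $M$.

A space $X$ is {\it Fr\'{e}chet-Urysohn} if, for every $A\subseteq X$, each point of $\cl(A)$ is the limit of a sequence from $A$. It has {\it countable tightness} if each point of $\cl(A)$ is in the closure of a countable subset of $A$. It is {\it sequential} if all its sequentially closed subsets are closed, and it is a $k$-{\it space} if every set with closed traces on all compact subsets is closed. Fr\'{e}chet-Urysohn spaces are sequential, and sequential Hausdorff spaces are $k$-spaces of countable tightness \cite{Eng}. All four properties pass to closed subspaces, and the first two pass to all subspaces.

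A topological group is an $s$-{\it group} if its topology is the finest group topology in which some prescribed sequences converge to the unit. Gabriyelyan \cite{Gab} showed that this agrees with Noble's definition \cite{Nob}, that all sequential groups are $s$-groups, and that the non-discrete $s$-groups are the non-discrete quotients of Graev free topological groups over metrizable spaces. Finite products of $s$-groups are $s$-groups \cite{Gab, Nob}. Sequential groups behave differently: by an example discussed in \cite[Section 4]{Gab}, the product of a countable sequential group and a countable metrizable group may have a closed subgroup which is not an $s$-group.

The two factors in that example are of very different kinds. What happens when they are equal is an old question; see the surveys \cite{HS1, Sha1, Sha2}.

\begin{problem} \label{prob1}
Is there, in ZFC, a Fr\'{e}chet-Urysohn group whose square is not Fr\'{e}chet-Urysohn? Is there a sequential group whose square is not sequential?
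\end{problem}

For topological spaces there are even compact examples \cite{Sim}. For pairs of groups the question was settled by Todor\v{c}evi\'{c}.

\begin{theorem} {\rm \cite{Tod2}} \label{tTod}
There are two Fr\'{e}chet-Urysohn groups whose product has uncountable tightness.
\end{theorem}

In general topology one passes from a pair $X,Y$ to a single space by taking the topological sum. No such device is available for groups. Function spaces do not help either: if $C_p(X)$ is Fr\'{e}chet-Urysohn, then so are all its finite powers, as follows from \cite{GN}. To the best of our knowledge, all earlier examples for Problem \ref{prob1} use additional axioms.

\begin{theorem} \label{tCons}
\begin{enumerate}
\item[{\rm (i)}] {\rm \cite{MS}} After adding a Cohen real to a model of $\mathrm{MA}+\neg\mathrm{CH}$, there is a Fr\'{e}chet-Urysohn group whose square has uncountable tightness.
\item[{\rm (ii)}] {\rm \cite{Shi}} Under $\mathrm{CH}$, there is a countable Fr\'{e}chet-Urysohn group whose square is not Fr\'{e}chet-Urysohn.
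\end{enumerate}
\end{theorem}

For countable groups additional axioms are unavoidable. This follows from the solution of Malykhin's problem by Hru\v{s}\'{a}k and Ramos-Garc\'{\i}a and from its extension by Hru\v{s}\'{a}k and Shibakov.

\begin{theorem} {\rm \cite{HR, HS2}} \label{tHR}
It is consistent with ZFC that every countable Fr\'{e}chet-Urysohn group is metrizable and every countable sequential group is metrizable or a $k_\omega$-space.
\end{theorem}

{\bf II. Main results.} We answer both questions of Problem \ref{prob1} in the affirmative. All our results are theorems of ZFC.

\begin{theorem} \label{t1}
For every $n\in\N$ there is a precompact Abelian group $G$ of cardinality and weight $\omega_1$ such that:
\begin{enumerate}
\item[{\rm (i)}] all countable subsets of $G$ are metrizable;
\item[{\rm (ii)}] $G^n$ is Fr\'{e}chet-Urysohn;
\item[{\rm (iii)}] $G^{n+1}$ has uncountable tightness and is not a $k$-space.
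\end{enumerate}
\end{theorem}

So none of the four properties defined above is preserved by squares of topological groups. Theorem \ref{tHR} explains the form of this result. In the model of that theorem every Fr\'{e}chet-Urysohn group satisfies (i). Hence an example must be uncountable there, and its powers can lose the Fr\'{e}chet-Urysohn property only by having uncountable tightness.

Theorem \ref{t1} is a special case of a complete description of the possible behaviour of finite products. Denote by $\omega^{(\omega)}$ the set of all sequences $\m=(m_i)_{i\in\omega}$ in $\omega$ for which $|\m|:=\sum_i m_i$ is finite, ordered coordinatewise. For a sequence $\mathbf{G}=(G_i)_{i\in\omega}$ of topological groups put
\[
\mathbf{G}^{\m}=\prod_{i\in\omega}G_i^{m_i}.
\]

\begin{defin}
A set $\Lambda\subseteq\omega^{(\omega)}$ is called {\em admissible} if it contains every $\m$ with $|\m|=1$, and $\m'\leq\m\in\Lambda$ implies $\m'\in\Lambda$. A sequence $\mathbf{G}$ {\em realizes} $\Lambda$ if $\mathbf{G}^{\m}$ is Fr\'{e}chet-Urysohn for $\m\in\Lambda$, while for $\m\notin\Lambda$ it has uncountable tightness and is not a $k$-space.
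\end{defin}

\begin{theorem} \label{t2}
For $\Lambda\subseteq\omega^{(\omega)}$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\Lambda$ is admissible;
\item[{\rm (ii)}] $\Lambda=\{\m:\mathbf{G}^{\m}\mbox{ is Fr\'{e}chet-Urysohn}\}$ for some sequence $\mathbf{G}$ of Fr\'{e}chet-Urysohn groups;
\item[{\rm (iii)}] $\Lambda$ is realized by a sequence of precompact Abelian Fr\'{e}chet-Urysohn groups, of cardinality and weight at most $\omega_1$, whose countable subsets are metrizable.
\end{enumerate}
\end{theorem}

A second construction gives up precompactness. In return it allows us to prescribe the algebraic structure, and it exhibits the failure of countable tightness on a closed subgroup.

\begin{theorem} \label{t3}
Let $\Lambda$ be admissible and let $\Gamma$ be an uncountable Abelian group. Then $\Lambda$ is realized
\begin{enumerate}
\item[{\rm (a)}] by a sequence $\mathbf{G}$ of topological groups with underlying group $\Gamma$;
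\item[{\rm (b)}] by a sequence $\mathbf{G}$ of real locally convex spaces.
\end{enumerate}
In both cases $\mathbf{G}$ can be chosen so that, for every $\m\notin\Lambda$, the group $\mathbf{G}^{\m}$ has a closed non-discrete subgroup in which all countable subsets are closed.
\end{theorem}

\begin{cor} \label{c1}
Let $n\in\N$. Every uncountable Abelian group has a group topology whose $n$-th power is Fr\'{e}chet-Urysohn and whose $(n+1)$-st power has uncountable tightness. There is also a locally convex space with these two properties.
\end{cor}

By Theorem \ref{tHR}, the first assertion cannot be extended in ZFC to any countable group. The next corollary shows that the pathologies of $s$-groups described in \cite[Section 4]{Gab} already arise from a single Fr\'{e}chet-Urysohn group.

\begin{cor} \label{c2}
\begin{enumerate}
\item[{\rm (i)}] There is a Fr\'{e}chet-Urysohn group $G$ such that the $s$-group $G\times G$ has a closed subgroup which is not an $s$-group.
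\item[{\rm (ii)}] For every $n\in\N$ there are $n+1$ group topologies on an Abelian group such that the supremum of any $n$ of them is Fr\'{e}chet-Urysohn, but the supremum of all of them is non-discrete and has no non-trivial convergent sequences.
\end{enumerate}
\end{cor}

The difference between the $n$-th and the $(n+1)$-st power comes from linear algebra: any $n$ vectors in an $(n+1)$-dimensional space lie in a proper subspace, whereas a basis does not. We take a direct sum of $\omega_1$ copies of such a space. A neighborhood of zero with index $\beta<\omega_1$ imposes a linear condition on the coordinates below $\beta$. The conditions are selected by a variant of the oscillation function from Moore's solution of the L space problem \cite{Moo}, which rests on Todor\v{c}evi\'{c}'s walks on ordinals \cite{Tod1, Tod3}. Moore's function was applied to topological groups by Peng and Wu \cite{PW}, who obtained a Lindel\"{o}f group with a non-Lindel\"{o}f square.

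The main difficulty is that oscillations can be prescribed for only one index $\beta$ at a time, while the Fr\'{e}chet-Urysohn property concerns all finite intersections of neighborhoods. We overcome it by adding auxiliary neighborhoods which absorb the differences between distinct indices and do not increase the tightness.

Section \ref{sec2} contains the facts about oscillations, with full proofs. Theorem \ref{t3} and its corollaries are proved in Section \ref{sec3}, and Theorems \ref{t1} and \ref{t2} in Section \ref{sec4}. Section \ref{sec5} lists some remaining problems.


\section{An oscillation function on $\omega_1$} \label{sec2}

For $0<\beta<\omega_1$ fix a set $C_\beta\subseteq\beta$ containing $0$, such that $C_{\gamma+1}=\{0,\gamma\}$ and, for limit $\beta$, the set $C_\beta$ is cofinal in $\beta$ and has order type $\omega$. Fix also finite-to-one functions $e_\beta:\beta\to\omega$, $\beta<\omega_1$, such that for $\alpha<\beta$ the functions $e_\alpha$ and $e_\beta|_\alpha$ differ at only finitely many points. Such functions exist in ZFC \cite{Tod1, Tod3}.

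Let $0<\alpha<\beta<\omega_1$. The {\it walk} from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\beta_1>\dots>\beta_n=\alpha$ given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$. Its {\it lower trace} is
\[
L(\alpha,\beta)=\Big\{\max\bigcup_{j\leq i}(C_{\beta_j}\cap\alpha):\ i<n\Big\}.
\]
This is a non-empty finite subset of $\alpha$ with least element $\max(C_\beta\cap\alpha)$. We put $L(0,\beta)=L(\beta,\beta)=\varnothing$.

Suppose that functions $f$ and $g$ are defined on a finite set of ordinals $L=\{\xi_1<\dots<\xi_k\}$. Denote by $[f,g;L]$ the word of length $k$ whose $i$-th letter is $0$ if $f(\xi_i)=g(\xi_i)$, and is $1$ otherwise. For a word $u$ in the letters $0,1$, let $\run(u)$ be the number of maximal blocks of consecutive $1$'s in $u$. For a concatenation $uv$ we have
\begin{equation} \label{e1}
\run(v)\leq\run(uv)\leq\run(u)+\run(v),
\end{equation}
and the second inequality is an equality if $u$ ends with $0$ or $v$ begins with $0$. For $\alpha<\beta<\omega_1$ define
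\[
w(\alpha,\beta)=[e_\alpha,e_\beta;L(\alpha,\beta)],\qquad o(\alpha,\beta)=\run\big(w(\alpha,\beta)\big).
\]
The function $o$ is a minor modification of the function $\mathrm{osc}$ of \cite{Moo}. We start with a standard property of walks.

\begin{lemma} \label{l21}
Let $\delta\leq\beta<\omega_1$, where $\delta$ is a limit ordinal. Let $\gamma\in C_\delta$ satisfy $L(\delta,\beta)\subseteq\gamma$, and let $\gamma<\alpha<\delta$. Then
\begin{equation} \label{e2}
L(\alpha,\beta)=L(\delta,\beta)\cup L(\alpha,\delta)\quad\mbox{and}\quad L(\alpha,\delta)\subseteq[\gamma,\alpha).
\end{equation}
If, in addition, $e_\beta$ and $e_\delta$ agree on $[\gamma,\delta)$, then
\begin{equation} \label{e3}
w(\alpha,\beta)=[e_\alpha,e_\beta;L(\delta,\beta)]\,w(\alpha,\delta).
\end{equation}
In particular, {\rm (\ref{e3})} holds for all sufficiently large $\alpha<\delta$.
\end{lemma}

\begin{proof}
Let $\beta_0>\dots>\beta_n$ be the walk from $\beta$ to $\delta$, with $n=0$ if $\beta=\delta$. For $i<n$ we have $C_{\beta_i}\cap\delta\subseteq\gamma$, and so $C_{\beta_i}\cap\alpha=C_{\beta_i}\cap\delta$. Hence the walk from $\beta$ to $\alpha$ begins with $\beta_0,\dots,\beta_n$, and these steps contribute $L(\delta,\beta)$ to its lower trace. It continues as the walk from $\delta$ to $\alpha$. Since $\max(C_\delta\cap\alpha)\geq\gamma$, the remaining steps contribute $L(\alpha,\delta)\subseteq[\gamma,\alpha)$. This proves (\ref{e2}), and (\ref{e3}) follows. Both assumptions on $\gamma$ hold for all sufficiently large $\gamma\in C_\delta$.
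\end{proof}

The next lemma has close counterparts for $\mathrm{osc}$; compare \cite{Moo, PW}.

\begin{lemma} \label{l22}
\begin{enumerate}
\item[{\rm (i)}] For every $\delta<\omega_1$ the set $\{o(\cdot,\beta)|_\delta:\delta\leq\beta<\omega_1\}$ is countable.
\item[{\rm (ii)}] If $\beta\leq\beta'<\omega_1$, then the function $o(\cdot,\beta)-o(\cdot,\beta')$ is bounded on $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $\delta$. The zero and successor cases are clear. Let $\delta$ be a limit ordinal and $\beta\geq\delta$, and choose $\gamma$ satisfying both assumptions of Lemma \ref{l21}. By (\ref{e3}), the function $o(\cdot,\beta)|_\delta$ is determined by $\gamma$, $L(\delta,\beta)$, $e_\beta|_{L(\delta,\beta)}$ and $o(\cdot,\beta)|_{\gamma+1}$. There are only countably many possibilities for these data.

(ii) Otherwise there is an increasing sequence of ordinals $\alpha_k<\beta$ with $|o(\alpha_k,\beta)-o(\alpha_k,\beta')|\to\infty$. Let $\delta\leq\beta$ be its supremum. By (\ref{e1}) and (\ref{e3}), for large $k$ both $o(\alpha_k,\beta)$ and $o(\alpha_k,\beta')$ differ from $o(\alpha_k,\delta)$ by at most $|L(\delta,\beta)|+|L(\delta,\beta')|$, which is impossible.
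\end{proof}

The following theorem and its proof are adapted from Moore \cite[Section 4]{Moo}. We give the details because our function is slightly different and because Section \ref{sec4} needs the extra information about the first letter.

\begin{theorem} \label{t23}
Let $\mathcal{A}$ be an uncountable family of pairwise disjoint non-empty finite subsets of $\omega_1$, let $B\subseteq\omega_1$ be stationary, and let $r\in\omega$. Then there are $a\in\mathcal{A}$ and $\beta_0,\dots,\beta_r\in B$, all greater than $\max a$, such that for all $\alpha\in a$ and $j\leq r$
\[
o(\alpha,\beta_j)=o(\alpha,\beta_0)+j\quad\mbox{and}\quad w(\alpha,\beta_j)\mbox{ begins with }0.
\]
\end{theorem}

\begin{proof}
We may assume that all members of $\mathcal{A}$ have the same size $k$, and we write $a=\{a(1)<\dots<a(k)\}$. Since $B$ is stationary, there is a countable model $M$ containing $\mathcal{A}$, $B$, $(C_\beta)$ and $(e_\beta)$ such that $\delta:=M\cap\omega_1\in B$. A {\it pair over} $\eta$ is a pair $(a,\beta)\in\mathcal{A}\times B$ with $\min a\geq\eta$ and $\beta\geq\eta$.

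{\it Step} 1. {\it Let $(a,\beta)$ be a pair over $\delta$, let $L=L(\delta,\beta)$ and let $t\in\{0,1\}$. Then there are a pair $(a',\beta')$ over $\delta$ and a non-empty set $L'$ lying above $L$ such that $L(\delta,\beta')=L\cup L'$ and, for all $i\leq k$,
\[
e_{\beta'}|_L=e_\beta|_L,\qquad e_{a'(i)}|_L=e_{a(i)}|_L,\qquad [e_{a'(i)},e_{\beta'};L']=tt\dots t.
\]}
Indeed, the family
\[
\mathcal{A}_0=\{b\in\mathcal{A}:\ L\subseteq\min b\mbox{ and }e_{b(i)}|_L=e_{a(i)}|_L\mbox{ for all }i\leq k\}
\]
belongs to $M$ and contains $a\notin M$, so it is uncountable. For a finite $W\subseteq\omega_1$ and $N\in\omega$, call $b\in\mathcal{A}_0$ {\it $(W,N)$-large} if $W\subseteq\min b$ and $e_{b(i)}(\xi)>N$ for all $\xi\in W$ and $i\leq k$.

There is $\gamma_1<\omega_1$ such that, for every finite $W\subseteq\omega_1\setminus\gamma_1$ and every $N$, uncountably many $b$ are $(W,N)$-large. For otherwise we can find one $N$ and pairwise disjoint finite sets $W_j$, $j\in\omega$, such that for each $j$ only countably many $b$ are $(W_j,N)$-large. Take $b\in\mathcal{A}_0$ which lies above all the $W_j$ and is $(W_j,N)$-large for no $j$. Then one of the functions $e_{b(i)}$ is at most $N$ at infinitely many points, although it is finite-to-one. By elementarity we can take $\gamma_1<\delta$.

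Choose $\gamma\in C_\delta$ such that $\gamma\geq\gamma_1$, $L\subseteq\gamma$, and every $e_{a(i)}$ agrees with $e_\beta$ on $[\gamma,\delta)$. Let $S$ be the set of all limit ordinals $\eta<\omega_1$ with $\gamma\in C_\eta$ for which there is a pair $(b,\beta')$ over $\eta$ such that
\[
b\in\mathcal{A}_0,\quad L(\eta,\beta')=L,\quad e_{\beta'}|_L=e_\beta|_L,\quad e_{b(i)}|_{[\gamma,\eta)}=e_{\beta'}|_{[\gamma,\eta)}\ \ (i\leq k).
\]
Then $S\in M$ and $\delta\in S$, so $S$ is uncountable. Fix $\eta\in S$ with $\eta>\delta$ and a corresponding pair $(b,\beta')$. Lemma \ref{l21}, applied to $\gamma<\delta<\eta\leq\beta'$, gives $L(\delta,\beta')=L\cup L'$, where $L'=L(\delta,\eta)$ is a non-empty subset of $[\gamma,\delta)$. If $t=0$, put $a'=b$. If $t=1$, let $N$ be the maximum of $e_{\beta'}$ on $L'$, and let $a'$ be an $(L',N)$-large set with $\min a'\geq\delta$. This completes Step 1.

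{\it Step} 2. Start with a pair over $\delta$ whose second member is $\delta$ itself, so that its lower trace is empty. Apply Step 1 with $t=0$ to obtain $(a_0,\beta_0)$. Given $(a_j,\beta_j)$ with $j<r$, apply Step 1 twice, first with $t=1$ and then with $t=0$, to obtain $(a_{j+1},\beta_{j+1})$. Put $L_j=L(\delta,\beta_j)$. Then $L_0\subseteq\dots\subseteq L_r$, and the word
\[
u_j=[e_{a_j(i)},e_{\beta_j};L_j]=[e_{a_r(i)},e_{\beta_j};L_j]
\]
does not depend on $i$, begins and ends with $0$, and satisfies $\run(u_j)=j$.

Choose $\gamma<\delta$ such that $L_r\subseteq\gamma$ and (\ref{e3}) holds for $\beta=\beta_0,\dots,\beta_r$ whenever $\gamma<\alpha<\delta$. By elementarity there is $a\in\mathcal{A}\cap M$ with $\min a>\gamma$ and $e_{a(i)}|_{L_r}=e_{a_r(i)}|_{L_r}$ for all $i\leq k$. Then $a\subseteq\delta$, and $w(\alpha,\beta_j)=u_j\,w(\alpha,\delta)$ for every $\alpha\in a$. This word begins with $0$, and $o(\alpha,\beta_j)=j+o(\alpha,\delta)$.
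\end{proof}

As in \cite{Moo}, we combine oscillations with irrational rotations. Let $D_\alpha$, $\alpha<\omega_1$, be compact Abelian groups. A family of elements $\Theta_\alpha\in D_\alpha$ is called {\it independent} if for every finite $a\subseteq\omega_1$ the point $(\Theta_\alpha)_{\alpha\in a}$ generates a dense subgroup of $\prod_{\alpha\in a}D_\alpha$. By Kronecker's theorem, this holds if each $D_\alpha$ is a power of $\T$ and all the coordinates of all the $\Theta_\alpha$ are represented by reals which, together with $1$, are linearly independent over $\mathbb{Q}$. These reals can be chosen in arbitrary prescribed open intervals, since multiplication by non-zero rationals preserves linear independence.

\begin{pro} \label{p24}
Let $\Theta_\alpha\in D_\alpha$, $\alpha<\omega_1$, be an independent family. Let $\mathcal{A}$ be an uncountable family of pairwise disjoint non-empty finite subsets of $\omega_1$, and for $\alpha\in\bigcup\mathcal{A}$ let $O_\alpha\subseteq D_\alpha$ be a non-empty open set. Then for every $\beta$ in some club there is $a\in\mathcal{A}$ such that $a\subseteq\beta$ and, for all $\alpha\in a$,
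\[
o(\alpha,\beta)\Theta_\alpha\in O_\alpha\quad\mbox{and}\quad w(\alpha,\beta)\mbox{ begins with }0.
\]
\end{pro}

\begin{proof}
For $a\in\mathcal{A}$ put $D_a=\prod_{\alpha\in a}D_\alpha$, $O_a=\prod_{\alpha\in a}O_\alpha$ and $\Theta_a=(\Theta_\alpha)_{\alpha\in a}$. Since $D_a$ is compact, the non-negative multiples of $\Theta_a$ are dense in it. So the open sets $O_a-j\Theta_a$, $j\in\omega$, cover $D_a$, and those with $j\leq r_a$ already cover it for some $r_a\in\omega$. Passing to an uncountable subfamily, we may assume that $r_a=r$ for all $a$.

Suppose that the set $B$ of those $\beta$ for which the conclusion fails is stationary. Take $a$ and $\beta_0,\dots,\beta_r\in B$ from Theorem \ref{t23}. The point $(o(\alpha,\beta_0)\Theta_\alpha)_{\alpha\in a}$ lies in $O_a-j\Theta_a$ for some $j\leq r$. Then the conclusion holds for $\beta_j$, a contradiction.
\end{proof}


\section{A criterion to be a Fr\'{e}chet-Urysohn group} \label{sec3}

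In this section we assign a topological group to each sequence of subgroups of a normed group. The assignment respects finite products, and the Fr\'{e}chet-Urysohn property corresponds to a simple covering condition.

A {\it norm} on an Abelian group $K$ is a function $\|x\|=\rho(x,0)$, where $\rho$ is an invariant metric. A {\it system} is a pair $(K,\mathcal{H})$, where $K$ is a normed Abelian group and $\mathcal{H}=(H_c)_{c\in\omega}$ is a sequence of subgroups of $K$. The {\it product} of systems $(K,\mathcal{H})$ and $(K',\mathcal{H}')$ is the group $K\times K'$ with the maximum norm and the sequence $\mathcal{H}\times\mathcal{H}'=(H_c\times H'_c)_{c\in\omega}$.

The following data are chosen once, for all systems. Fix an independent family $\Theta_\alpha=(\theta_{\alpha,l})_{l\in\omega}\in\T^\omega$, $\alpha<\omega_1$. Each $\theta_{\alpha,l}$ has infinite order, so there is an open arc in $\T$ whose translates by $j\theta_{\alpha,l}$, $|j|\leq l$, are pairwise disjoint. Inside this arc choose pairwise disjoint non-empty open arcs $I_{\alpha,l,c}$, $c\in\omega$. The sets $\bigcup_{|j|\leq l}(I_{\alpha,l,c}+j\theta_{\alpha,l})$, $c\in\omega$, are pairwise disjoint. Hence there is a function $h_{\alpha,l}:\Z\to\omega$ such that
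\begin{equation} \label{e4}
t\theta_{\alpha,l}\in I_{\alpha,l,c}\ \mbox{ and }\ |j|\leq l\quad\Longrightarrow\quad h_{\alpha,l}(t+j)=c.
\end{equation}

Given a system $(K,\mathcal{H})$, let $G=G(K,\mathcal{H})$ be the group of all finitely supported functions $x:\omega_1\times\omega\to K$. For $\beta<\omega_1$ and $k\in\N$, let $q_{\beta,k}(x)$ be the maximum of the numbers
\begin{align}
&\|x(\alpha,l)\| && (\alpha<\omega_1,\ l<k), \label{e5}\\
&\dist\big(x(\alpha,l),\,H_{h_{\alpha,l}(o(\alpha,\beta)+j)}\big) && (\alpha<\beta,\ l\in\omega,\ |j|\leq k). \label{e6}
\end{align}
Each $q_{\beta,k}$ is symmetric and subadditive and vanishes at zero. We equip $G$ with the group topology generated by these functions. If $K$ is a real normed space and the $H_c$ are linear subspaces, then the $q_{\beta,k}$ are seminorms and $G$ is a locally convex space.

For a product of two systems, $q_{\beta,k}(x,x')=\max\{q_{\beta,k}(x),q_{\beta,k}(x')\}$. Therefore, as topological groups,
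\begin{equation} \label{e7}
G(K,\mathcal{H})\times G(K',\mathcal{H}')=G(K\times K',\mathcal{H}\times\mathcal{H}').
\end{equation}

For $x\in G$ put $\sigma(x)=\{\alpha:x(\alpha,l)\neq0\mbox{ for some }l\}$, and let $G[\delta]=\{x\in G:\sigma(x)\subseteq\delta\}$. Every countable subset of $G$ is contained in some $G[\delta]$ with $\delta<\omega_1$.

\begin{lemma} \label{l31}
The group $G$ is Hausdorff, and the sets $\{x:q_{\beta,k}(x)<1/k\}$ form a base at zero. For fixed $\delta<\omega_1$, the sets $\{x\in G[\delta]:q_{\delta,k}(x)<1/k\}$, $k\in\N$, form a base at zero of $G[\delta]$. In particular, $G[\delta]$ is metrizable.
\end{lemma}

\begin{proof}
By (\ref{e5}), all coordinate maps $G\to K$ are continuous, so $G$ is Hausdorff. The functions $q_{\beta,k}$ increase with $k$. Let $\beta\leq\beta'$, and let $N\in\omega$ be a bound given by Lemma \ref{l22}(ii). Then
\[
q_{\beta,k}\leq q_{\beta',k+N}\ \mbox{ on } G,\qquad q_{\beta',k}\leq q_{\beta,k+N}\ \mbox{ on } G[\beta].
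\]
Both assertions about bases follow from these inequalities.
\end{proof}

\begin{theorem} \label{t32}
For a system $(K,\mathcal{H})$ and $G=G(K,\mathcal{H})$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\bigcup_{c\in\omega}H_c$ is dense in $K$;
\item[{\rm (ii)}] $G$ is Fr\'{e}chet-Urysohn;
\item[{\rm (iii)}] $G$ has countable tightness.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Suppose that $0\in\cl(A)$ but no sequence from $A$ converges to $0$. By Lemma \ref{l31}, for every limit $\delta<\omega_1$ there is $k_\delta\in\N$ such that
\begin{equation} \label{e8}
q_{\delta,k_\delta}(x)\geq1/k_\delta\quad\mbox{for all }x\in A\cap G[\delta].
\end{equation}
Choose $x_\delta\in A$ with $q_{\delta,k_\delta}(x_\delta)<1/k_\delta$. By (\ref{e8}), the set $a_\delta=\sigma(x_\delta)\setminus\delta$ is non-empty. The pressing-down lemma gives a stationary set $B$ of limit ordinals, a number $k$ and a finite set $b$ such that
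\begin{itemize}
\item $k_\delta=k$ and $\sigma(x_\delta)\cap\delta=b$ for all $\delta\in B$;
\item for each $\alpha\in b$, the number $o(\alpha,\delta)$ is the same for all $\delta\in B$.
\end{itemize}
Choose an uncountable $B_0\subseteq B$ for which the sets $a_\delta$, $\delta\in B_0$, are pairwise disjoint.

Let $\delta\in B_0$ and $\alpha\in a_\delta$. For each $l$ with $x_\delta(\alpha,l)\neq0$, use (i) to find $c(\alpha,l)\in\omega$ with
\begin{equation} \label{e9}
\dist\big(x_\delta(\alpha,l),H_{c(\alpha,l)}\big)<1/k.
\end{equation}
Let $O_\alpha$ be the set of points of $\T^\omega$ whose $l$-th coordinate lies in $I_{\alpha,l,c(\alpha,l)}$ for each of these finitely many $l$. This set is open and non-empty. Since $B$ is stationary, Proposition \ref{p24} gives $\beta\in B$ and $\delta\in B_0$ such that $a_\delta\subseteq\beta$ and $o(\alpha,\beta)\Theta_\alpha\in O_\alpha$ for all $\alpha\in a_\delta$. In particular, $x_\delta\in A\cap G[\beta]$.

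Let us check that all the terms in the definition of $q_{\beta,k}(x_\delta)$ are less than $1/k$. The terms (\ref{e5}), and the terms (\ref{e6}) with $\alpha\in b$, are the same as in $q_{\delta,k}(x_\delta)$. A term (\ref{e6}) with $l<k$ does not exceed the corresponding term (\ref{e5}). In the remaining non-zero terms we have $\alpha\in a_\delta$ and $|j|\leq k\leq l$. Then $h_{\alpha,l}(o(\alpha,\beta)+j)=c(\alpha,l)$ by (\ref{e4}), and (\ref{e9}) applies. Thus $q_{\beta,k}(x_\delta)<1/k$, which contradicts (\ref{e8}) for the ordinal $\beta$.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Suppose that $\dist(v,H_c)\geq\varepsilon>0$ for some $v\in K$ and all $c$. Let $v_{\alpha,l}\in G$ take the value $v$ at $(\alpha,l)$ and $0$ elsewhere. Since $q_{\beta,k}(v_{\beta,k})=0$, zero is in the closure of the set of all the $v_{\alpha,l}$. But $q_{\beta,1}(v_{\alpha,l})\geq\varepsilon$ whenever $\alpha<\beta$, so zero is not in the closure of any countable subset of this set.
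\end{proof}

The smallest instance of this theorem already solves Problem \ref{prob1}.

\begin{exa} {\em
Let $K$ be the Klein four-group with the $\{0,1\}$-valued norm, and let $\mathcal{H}$ list, with repetitions, its three subgroups of order two. These subgroups cover $K$, so the Boolean group $G=G(K,\mathcal{H})$ is Fr\'{e}chet-Urysohn. A pair of generators of $K$ belongs to none of the subgroups $H_c\times H_c$. By (\ref{e7}), $G\times G$ has uncountable tightness.}
\end{exa}

\begin{lemma} \label{l34}
Let $v\in K\setminus\{0\}$ and $\varepsilon>0$ be such that $\dist(u,H_c)\geq\varepsilon$ for all $c$ and all non-zero $u$ in the cyclic subgroup $\langle v\rangle$. Then
\[
\Delta=\{x\in G(K,\mathcal{H}):\mbox{ all values of $x$ lie in }\langle v\rangle\}
\]
is a closed non-discrete subgroup, and all its countable subsets are closed. Consequently, $G(K,\mathcal{H})$ has uncountable tightness and is not a $k$-space.
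\end{lemma}

\begin{proof}
The subgroup $\langle v\rangle$ of $K$ is discrete, hence closed. So $\Delta$ is closed by the continuity of the coordinate maps. It is not discrete, since it contains the elements $v_{\beta,k}$ of the preceding proof. For every non-zero $x\in\Delta\cap G[\beta]$ we have $q_{\beta,1}(x)\geq\varepsilon$. Thus the subgroup $\Delta\cap G[\beta]$ is discrete and therefore closed. It follows that every countable subset of $\Delta$ is closed and discrete. In particular, all compact subsets of $\Delta$ are finite. Being non-discrete, $\Delta$ has uncountable tightness and is not a $k$-space, and the same is then true of $G(K,\mathcal{H})$.
\end{proof}

{\it Proof of Theorem} \ref{t3}. We treat the two cases together.

In case (a), the uncountable group $\Gamma$ has uncountable rank. So it has a subgroup isomorphic to $\bigoplus_{\omega_1}E$, where $E$ is a cyclic group of prime or infinite order. Let $K=K_0=\bigoplus_{\N}E$, with the $\{0,1\}$-valued norm. The {\it span} of a subset of $K$ will mean the subgroup it generates.

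In case (b), let $K=\bigoplus_{\N}\R$ with the Euclidean norm, and let $K_0=\bigoplus_{\N}\mathbb{Q}$. Here the span is the linear span.

In both cases $K_0$ is countable and dense in $K$. Denote the standard basis of $K$ by $b_1,b_2,\dots$. Enumerate by $c\in\omega$ all sequences $(V_{i,c})_{i\in\omega}$ of finite subsets of $K_0$ for which $(|V_{i,c}|)_{i\in\omega}\in\Lambda$. Let $H_{i,c}$ be the span of $V_{i,c}$, and put $G_i=G(K,(H_{i,c})_{c\in\omega})$. By (\ref{e7}),
\[
\mathbf{G}^{\m}=G\big(K^{|\m|},(H^{\m}_c)_{c\in\omega}\big),\quad\mbox{where } H^{\m}_c=\prod_iH_{i,c}^{m_i}.
\]
If $\m\in\Lambda$, then $\bigcup_cH_c^{\m}$ contains $K_0^{|\m|}$, and $\mathbf{G}^{\m}$ is Fr\'{e}chet-Urysohn by Theorem \ref{t32}.

Let $\m\notin\Lambda$, and let $v\in\prod_iK^{m_i}$ have the $i$-th component $(b_1,\dots,b_{m_i})$. Fix $c\in\omega$ and $j\in\Z$ with $jv\neq0$. Since $\Lambda$ is admissible, $|V_{i,c}|<m_i$ for some $i$. In case (a), the elements $jb_1,\dots,jb_{m_i}$ generate a copy of $E^{m_i}$, which does not embed into an Abelian group with fewer than $m_i$ generators. So $\dist(jv,H_c^{\m})=1$. In case (b), Bessel's inequality gives
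\[
\sum_{t=1}^{m_i}\dist(b_t,H_{i,c})^2\geq m_i-\dim H_{i,c}\geq1,
\]
and so $\dist(jv,H_c^{\m})\geq|\m|^{-1/2}$. In both cases Lemma \ref{l34} applies to $\mathbf{G}^{\m}$.

This proves (b). In case (a), each $G_i$ is algebraically isomorphic to $\bigoplus_{\omega_1}E$. Identify $G_i$ with a subgroup of $\Gamma$, and give $\Gamma$ the group topology in which $G_i$ is an open subgroup. Each finite product of the resulting groups contains the corresponding $\mathbf{G}^{\m}$ as an open subgroup, so it has all the required properties.
$\Box$ \bigskip

{\it Proof of Corollaries} \ref{c1} {\it and} \ref{c2}. Apply Theorem \ref{t3} to the admissible set $\Lambda=\{\m:m_0\leq n\}$. The group $G_0$ gives Corollary \ref{c1}.

Now let $G=G_0$ be the group from case (b). Let $\Delta\subseteq G^{n+1}$ be the subgroup given by Lemma \ref{l34} for $v=(b_1,\dots,b_{n+1})$. It is non-discrete and its convergent sequences are eventually constant, so it is not an $s$-group. For $n=1$ this is Corollary \ref{c2}(i). Each of the $n+1$ projections $\Delta\to G$ is injective and hence induces a Hausdorff group topology on $\Delta$. The supremum of any $n$ of these topologies is induced by an injection into $G^n$, so it is Fr\'{e}chet-Urysohn. The supremum of all of them is the topology of $\Delta$.
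$\Box$


\section{The case of precompact groups} \label{sec4}

The terms (\ref{e5}) prevent the groups of Section \ref{sec3} from being precompact. We now use only characters. The role of the subgroups $H_c$ is taken over by the matrices of trace $1/2$ over $\T$.

Let $d_\alpha\geq2$, $\alpha<\omega_1$, be integers. Denote by $D_\alpha$ the group of all $d_\alpha\times d_\alpha$ matrices over $\T$ with trace $0$. It is a power of $\T$, whose coordinates are all the entries except the last diagonal one. Fix an independent family $\Theta_\alpha\in D_\alpha$. Let $J_\alpha$ be the $d_\alpha\times d_\alpha$ matrix with $1/2\in\T$ in the upper left corner and zeros elsewhere. Matrices over $\T$ can be multiplied by integer matrices in the usual way.

\begin{lemma} \label{l41}
Let $X$ be an integer matrix with $d_\alpha$ rows and of rank less than $d_\alpha$. Then $(Y+J_\alpha)X=0$ for some $Y\in D_\alpha$.
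\end{lemma}

\begin{proof}
Take a real row vector $u$ of Euclidean norm $1$ with $uX=0$. The real matrix $\frac12u^{\top}u$ has trace $1/2$ and annihilates $X$. Reduce it modulo $1$ and subtract $J_\alpha$.
\end{proof}

Put $G=\bigoplus_{\alpha<\omega_1}\Z^{d_\alpha}$ and $G[\delta]=\bigoplus_{\alpha<\delta}\Z^{d_\alpha}$. For $p\in\N$, we view an element of $G^p$ as a finitely supported function $x$ on $\omega_1$ whose value at $\alpha$ is an integer $d_\alpha\times p$ matrix. A {\it matrix function} is a function $F$ on $\omega_1$ whose value at $\alpha$ is a $d_\alpha\times d_\alpha$ matrix over $\T$. It defines a homomorphism
\[
G^p\to\T^{\N\times p},\qquad x\mapsto F\cdot x:=\sum_{\alpha}F(\alpha)x(\alpha),
\]
where each summand is extended by zero rows.

Let $\mathcal{R}$ be the ring of integer-valued functions on $\omega_1$ generated by $1$ and the characteristic functions of the sets
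\[
[0,\gamma)\quad(\gamma<\omega_1),\qquad P_{\xi,j}=\{\alpha>\xi:e_\alpha(\xi)=j\}\quad(\xi<\omega_1,\ j\in\omega).
\]
Each member of $\mathcal{R}$ takes only finitely many values. Let $\mathcal{F}$ consist of the following matrix functions:
\begin{enumerate}
\item[(A)] the functions $s\Theta:\alpha\mapsto s(\alpha)\Theta_\alpha$, where $s\in\mathcal{R}$;
\item[(B)] the functions $F_{\gamma,\beta}$, where $\gamma\leq\beta<\omega_1$, given by
\[
F_{\gamma,\beta}(\alpha)=\begin{cases} o(\alpha,\beta)\Theta_\alpha+J_\alpha, & \mbox{if }\alpha<\gamma,\\ 0, & \mbox{if }\alpha\geq\gamma.\end{cases}
\]
\end{enumerate}
We give $G$ the weakest topology in which all the homomorphisms $x\mapsto F\cdot x$, $F\in\mathcal{F}$, are continuous. The product topology of $G^p$ then has the same description.

\begin{lemma} \label{l42}
The group $G$ is Hausdorff and precompact, its weight is at most $\omega_1$, and $G[\delta]$ is metrizable for every $\delta<\omega_1$.
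\end{lemma}

\begin{proof}
Let $x\in G$ and $x(\alpha)\neq0$. The characteristic function $s$ of $\{\alpha\}$ is in $\mathcal{R}$. The entries of the first row of $\Theta_\alpha$ satisfy no non-trivial integer relation, so $(s\Theta)\cdot x=\Theta_\alpha x(\alpha)\neq0$. As $|\mathcal{F}|\leq\omega_1$, the group $G$ embeds into $\T^{\omega_1}$.

On $\delta$, a generator of $\mathcal{R}$ with $\gamma\geq\delta$ equals $1$, and a generator with $\xi\geq\delta$ equals $0$. So the functions (A) have only countably many restrictions to $\delta$. By Lemma \ref{l22}(i), the same holds for the functions (B). Hence $G[\delta]$ embeds into $\T^\omega$.
\end{proof}

The proof of the next theorem compares $o(\cdot,\beta)$ with $o(\cdot,\delta)$ near $\delta$. At the ordinals $\alpha$ for which $w(\alpha,\delta)$ begins with $0$, their difference is given by a member of $\mathcal{R}$ with parameters below $\delta$. This is why the functions (A) were included.

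\begin{theorem} \label{t43}
Let $A\subseteq G^p$ be such that the matrix $x(\alpha)$ has rank less than $d_\alpha$ for all $x\in A$ and $\alpha<\omega_1$. If $0\in\cl(A)$, then some sequence from $A$ converges to $0$.
\end{theorem}

\begin{proof}
Fix a norm $\|\cdot\|$ which generates the topology of $\T^{\N\times p}$. Let $M$ be a countable model containing $A$, this norm and all the objects used in the definition of $G$. Put $\delta=M\cap\omega_1$. Then $G^p\cap M=G[\delta]^p$ is metrizable, so it is enough to prove that $0\in\cl(A\cap M)$. Thus, given $F_1,\dots,F_k\in\mathcal{F}$ and a rational $\varepsilon>0$, we must find $x'\in A\cap M$ with
\begin{equation} \label{e10}
\|F_i\cdot x'\|<3\varepsilon\quad\mbox{for all }i\leq k.
\end{equation}

{\it Step} 1. {\it We may assume that $F_i=F_{\delta,\beta_i}$, where $\beta_i\geq\delta$, for all $i$.}

Condition (\ref{e10}) involves only the restrictions $F_i|_\delta$. Suppose that $F_i$ is of type (A), or that $F_i=F_{\gamma,\beta}$ with $\gamma<\delta$. Then $F_i|_\delta=F|_\delta$ for some $F\in\mathcal{F}\cap M$. In the first case, replace the generators of $\mathcal{R}$ with parameter at least $\delta$ by constants, as in the proof of Lemma \ref{l42}. In the second case, the set $\{F_{\gamma,\beta'}:\gamma\leq\beta'<\omega_1\}$ belongs to $M$ and is countable by Lemma \ref{l22}(i), so $F_i\in M$. The set $\{x\in A:\|F\cdot x\|<\varepsilon\}$ belongs to $M$ and has $0$ in its closure. We replace $A$ by this set and discard $F_i$. Every function that remains agrees on $\delta$ with some $F_{\delta,\beta}$.

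{\it Step} 2. {\it We reduce the indices $\beta_i$ to the single index $\delta$.}

Put $L_i=L(\delta,\beta_i)$. Choose $\gamma_0<\delta$ such that $L_i\subseteq\gamma_0$ and (\ref{e3}) holds for $\beta=\beta_i$ whenever $i\leq k$ and $\gamma_0<\alpha<\delta$. Define
\[
s_i(\alpha)=\run\big([e_\alpha,e_{\beta_i};L_i]\big)\ \mbox{ for }\gamma_0<\alpha<\omega_1,\qquad s_i(\alpha)=0\ \mbox{ for }\alpha\leq\gamma_0.
\]
For $\alpha>\gamma_0$, the value $s_i(\alpha)$ depends only on which of the sets $P_{\xi,e_{\beta_i}(\xi)}$, $\xi\in L_i$, contain $\alpha$. So $s_i\in\mathcal{R}\cap M$. By (\ref{e3}), if $\gamma_0<\alpha<\delta$ and $w(\alpha,\delta)$ begins with $0$, then $o(\alpha,\beta_i)=s_i(\alpha)+o(\alpha,\delta)$, and hence
\begin{equation} \label{e11}
F_i(\alpha)=s_i(\alpha)\Theta_\alpha+\big(o(\alpha,\delta)\Theta_\alpha+J_\alpha\big).
\end{equation}

{\it Step} 3. {\it We find $x'$.}

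Let $s'_i\in\mathcal{R}$ be equal to $0$ on $\delta$ and to $s_i$ on $\omega_1\setminus\delta$. Since $0\in\cl(A)$, there is $x\in A$ such that $\|F_i\cdot x\|<\varepsilon$ and $\|(s'_i\Theta)\cdot x\|<\varepsilon$ for all $i$. Write $x=y+z_0$, where $\supp(y)\subseteq\delta$ and $\supp(z_0)\cap\delta=\varnothing$. Then $y\in M$ and
\begin{equation} \label{e12}
\|F_i\cdot y\|<\varepsilon,\qquad\|(s_i\Theta)\cdot z_0\|<\varepsilon\qquad(i\leq k).
\end{equation}
If $z_0=0$, we take $x'=y$. Otherwise choose $\gamma\in[\gamma_0,\delta)$ with $\supp(y)\subseteq\gamma$. Let $Z$ be the set of all non-zero $z\in G^p$ such that
\[
\min\supp(z)>\gamma,\qquad y+z\in A,\qquad\|(s_i\Theta)\cdot z\|<\varepsilon\ \ (i\leq k).
\]
Then $Z\in M$ and $z_0\in Z$. Let $Z_0\in M$ be a maximal subset of $Z$ whose members have pairwise disjoint supports. If $Z_0$ were countable, all these supports would lie in $\delta$, and $z_0$ could be added to $Z_0$. So $Z_0$ is uncountable.

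For $z\in Z_0$ and $\alpha\in\supp(z)$ put
\[
O_\alpha=\big\{Y\in D_\alpha:\ \|(Y+J_\alpha)z(\alpha)\|<\varepsilon/|\supp(z)|\big\}.
\]
Since $y+z\in A$, the matrix $z(\alpha)=(y+z)(\alpha)$ has rank less than $d_\alpha$. By Lemma \ref{l41}, the open set $O_\alpha$ is non-empty. Apply Proposition \ref{p24} to the supports of the members of $Z_0$ and the sets $O_\alpha$. All these data are defined from parameters in $M$. So the club can be taken in $M$, and then it contains $\delta$. We obtain $z\in Z_0$ such that $\supp(z)\subseteq\delta$ and, for every $\alpha\in\supp(z)$, the word $w(\alpha,\delta)$ begins with $0$ and $o(\alpha,\delta)\Theta_\alpha\in O_\alpha$. By (\ref{e11}),
\[
\|F_i\cdot z\|\leq\|(s_i\Theta)\cdot z\|+\sum_{\alpha\in\supp(z)}\big\|\big(o(\alpha,\delta)\Theta_\alpha+J_\alpha\big)z(\alpha)\big\|<2\varepsilon.
\]
In view of (\ref{e12}), the element $x'=y+z$ of $A\cap M$ satisfies (\ref{e10}).
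\end{proof}

The assumption on the rank cannot be dropped.

\begin{lemma} \label{l44}
Let $\Omega\subseteq\omega_1$ and $d_\alpha=d$ for all $\alpha\in\Omega$. Assume that every neighborhood of the zero matrix contains $\Theta_\alpha$ for uncountably many $\alpha\in\Omega$. For $\alpha\in\Omega$, let $u_\alpha\in G^d$ be equal to the identity matrix at $\alpha$ and to zero elsewhere. Then $0$ is in the closure of $U=\{u_\alpha:\alpha\in\Omega\}$, but not in the closure of any countable subset of $U$.
\end{lemma}

\begin{proof}
We have $F\cdot u_\alpha=F(\alpha)$ for every matrix function $F$. Consider finitely many members of $\mathcal{F}$. Those of type (B) vanish at all sufficiently large $\alpha$. Those of type (A) are close to zero at $\alpha$ whenever $\Theta_\alpha$ is close enough to zero, because the members of $\mathcal{R}$ are bounded. Hence $0\in\cl(U)$.

For $\beta<\omega_1$, the map which sends $x\in G^d$ to the trace of the upper $d\times d$ block of $F_{\beta,\beta}\cdot x$ is a continuous character of $G^d$. It takes the value $1/2$ at every $u_\alpha$ with $\alpha<\beta$. This proves the second assertion.
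\end{proof}

{\it Proof of Theorem} \ref{t2}. The implication (iii) $\Rightarrow$ (ii) is clear. The implication (ii) $\Rightarrow$ (i) holds because $\mathbf{G}^{\m'}$ embeds into $\mathbf{G}^{\m}$ when $\m'\leq\m$.

(i) $\Rightarrow$ (iii). If $\Lambda=\omega^{(\omega)}$, take all the $G_i$ finite. Otherwise partition $\omega_1$ into uncountable sets $\Omega_{\m,j}$, where $\m\notin\Lambda$ and $j\in\N$. For $\alpha\in\Omega_{\m,j}$ put $\m^\alpha=\m$ and $d_\alpha=|\m|$. Note that $d_\alpha\geq2$. Choose the independent family so that, for $\alpha\in\Omega_{\m,j}$, the coordinates of $\Theta_\alpha$ are represented by reals in $(0,1/j)$. Let $G$ be the group constructed above from these data.

Write $\Z^{d_\alpha}=\bigoplus_i\Z^{m^\alpha_i}$ by splitting the coordinates into consecutive blocks, and put
\[
G_i=\bigoplus_{\alpha<\omega_1}\Z^{m_i^\alpha}\subseteq G.
\]
By Lemma \ref{l42}, the groups $G_i$ are precompact, have cardinality and weight at most $\omega_1$, and their countable subsets are metrizable. Each $\mathbf{G}^{\m}$ is a topological subgroup of $G^{|\m|}$.

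Let $\m\in\Lambda$, $x\in\mathbf{G}^{\m}$ and $\alpha<\omega_1$. For each $i$, exactly $m_i$ columns of $x(\alpha)$ come from $G_i$, and they are supported in the $i$-th block. So the rank of $x(\alpha)$ is at most $\sum_i\min\{m_i,m_i^\alpha\}$. Since $\m^\alpha\notin\Lambda$, we have $m_i<m_i^\alpha$ for some $i$, and this sum is less than $d_\alpha$. By Theorem \ref{t43}, $\mathbf{G}^{\m}$ is Fr\'{e}chet-Urysohn. In particular, every $G_i$ is Fr\'{e}chet-Urysohn.

Let $\m\notin\Lambda$. Lemma \ref{l44} applies to $\Omega=\bigcup_j\Omega_{\m,j}$, and the set $U$ of that lemma is contained in $\mathbf{G}^{\m}$. So $\mathbf{G}^{\m}$ has uncountable tightness. Every compact subset of $\mathbf{G}^{\m}$ is closed in the product of its projections, which are compact and Fr\'{e}chet-Urysohn. A finite product of compact sequential spaces is sequential \cite[3.3.J]{Eng}. Hence all compact subsets of $\mathbf{G}^{\m}$ are sequential. If $\mathbf{G}^{\m}$ were a $k$-space, it would therefore be sequential and would have countable tightness.
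$\Box$ \bigskip

{\it Proof of Theorem} \ref{t1}. Apply Theorem \ref{t2} to $\Lambda=\{\m:m_0\leq n\}$ and take the group $G_0$. Since $G_0^{n+1}$ has uncountable tightness, neither the cardinality nor the weight of $G_0$ is countable.
$\Box$


\section{Open questions} \label{sec5}

Compact Fr\'{e}chet-Urysohn groups are metrizable, so the group in Theorem \ref{t1} cannot be compact. We do not know how close to compactness one can get.

\begin{problem}
Is there, in ZFC, a pseudocompact Fr\'{e}chet-Urysohn group whose square is not Fr\'{e}chet-Urysohn? Is there a $\sigma$-compact one?
\end{problem}

Both constructions depend on the finiteness of supports, and our proofs do not extend to the completions.

\begin{problem}
Is there, in ZFC, a Ra\u{\i}kov complete Fr\'{e}chet-Urysohn group whose square is not Fr\'{e}chet-Urysohn?
\end{problem}

The precompact groups of Section \ref{sec4} are free Abelian, whereas Corollary \ref{c1} places no restriction on the algebraic structure.

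\begin{problem}
Does every uncountable Abelian group admit a precompact Fr\'{e}chet-Urysohn group topology whose square has uncountable tightness?
\end{problem}

All our groups have character at most $\omega_1$, so the tightness of their finite products is at most $\omega_1$.

\begin{problem}
Is there, in ZFC, a Fr\'{e}chet-Urysohn group whose square has tightness greater than $\omega_1$?
\end{problem}


\end{document}
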